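\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Pre-quantization of the Moduli Space of Flat $G$-Bundles\\ via the Identity Level Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Krepski's theorem, which lists the levels at which the quasi-Hamiltonian space $G^{2g}$ can be pre-quantized when $G$ is a compact simple Lie group that is not simply connected.

By the K\"unneth theorem, $H_2(G^{2g};\Z)$ is generated by cycles on which the moment map is constant. One exact sequence then gives all periods of the relative class defining the problem. The argument treats both implications, every group and every genus at once. The classification of Lie groups is used only to tabulate the answer.
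\end{abstract}

\section{Setting the Stage}

\subsection{Introduction and summary of results}

\subsubsection*{Geometric quantization}

A symplectic manifold can be pre-quantized exactly when the periods of its symplectic form are integers. For the quasi-Hamiltonian spaces of Alekseev, Malkin and Meinrenken \cite{AMM}, the $2$-form $\omega$ need not be closed. Its role is taken over by an equivariant cohomology class of degree $3$, relative to the group-valued moment map, and a \textsl{pre-quantization} is an integral lift of that class.

\subsubsection*{The moduli space of flat $G$-bundles}

Let $G$ be a compact, connected, simple Lie group, and let $K=\tilde G$ be its universal covering group. Based flat $G$-bundles over a surface $\Sigma^g_1$ of genus $g\geq1$ with one boundary circle are parametrized by their holonomies, so that their moduli space is $M_G(\Sigma^g_1,b)=G^{2g}$. This is a quasi-Hamiltonian $K$-space, whose moment map is the product of commutators lifted to $K$. Its $2$-form depends on a real number $l>0$, the \textsl{level}.

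\subsubsection*{Main result}

\begin{mainthm}[Krepski \cite{K1,K2}]
Suppose $G$ is not simply connected, and let $g\geq 1$. The quasi-Hamiltonian $K$-space $G^{2g}$ is pre-quantizable at level $l$ if and only if $l=m\,l_0(G)$ with $m\in\N$, where $l_0(G)$ is the integer in Table~\ref{table:main}.
\end{mainthm}

\begin{table}[h]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$G$ & $PU(n)$ & $SU(n)/\Z_k$ & $PSp(n)$ & $SO(n)$ & $PO(2n)$ & $Ss(4n)$ & $PE_6$ & $PE_7$\\
 & $n\geq2$ & $k\mid n$ & $n\geq1$ & $n\geq7$ & $n\geq4$ & $n\geq2$ & & \\
\hline
$l_0(G)$ & $n$ & $\ord_k(\frac nk)$ & $1$, $n$ even & $1$ & $2$, $n$ even & $1$, $n$ even & $3$ & $2$\\
 & & & $2$, $n$ odd & & $4$, $n$ odd & $2$, $n$ odd & & \\
\hline
\end{tabular}
\caption{Values of $l_0(G)$. Here $\ord_k(x)$ is the additive order of $x$ in $\Z_k$.}
\label{table:main}
\end{table}

The integer $l_0(G)$ is Toledano Laredo's \textsl{basic level} \cite{TL}: the least positive integer multiple of the basic inner product that is integer-valued on the integral lattice of $G$. Krepski explained this agreement in \cite{K3}, using central extensions of gauge groups.

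\subsection{Comments for topologists}

The proof in \cite{K1,K2} finds the order of the pullback of a generator of $H^3(K;\Z)$, one group at a time. It relies on the mod $p$ Hopf algebras $H^*(G;\Z_p)$, on Bockstein spectral sequences, and on Whitehead products in $\pi_3(\Sigma\R P^2)$. None of these is needed here, and the order of that class comes out as Corollary~\ref{cor:order}.

\subsection{Comments for symplectic geometers}

The closest earlier argument is Meinrenken's uniform proof \cite{M3}. It starts with a pre-quantization of the universal cover of $G\times G$. The obstruction to descending it is shown to be a central extension of the fundamental group, and the commutator function of this extension is expressed as an integral over a torus \cite[\S3.2 and Appendix A]{M3}. That integral is then evaluated. The compatibility of pre-quantization with fusion gives higher genus, and a comparison with equivariant cohomology gives the statement above.

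The lattice criterion of Theorem~\ref{thm:lattice} and the torus integral in its proof are therefore not new. They are in \cite{M3}, and the case $G=SO(3)$ is treated in \cite[Proposition 7.4]{M1}. The simplification lies in showing that these integrals are the \emph{only} obstructions. The pre-quantization of the cover, the descent theory, the commutator function and the fusion of pre-quantizations are all replaced by Proposition~\ref{prop:level} and Lemma~\ref{lemma:cycles}, each proved in a few lines.

Testing relative classes on relative cycles is standard; see \cite[Appendix B]{M2}. The $3$-connectedness of $BK$ is also what handles equivariance in \cite{K2}. A similar use of the K\"unneth theorem and of tori occurs in the work of Gaw\k{e}dzki, Suszek and Waldorf on gauge anomalies \cite{GSW}.

\subsection{Outline}

Section~\ref{sec:background} fixes conventions and states the classical facts that are used. Section~\ref{sec:preq} contains the proof, and Section~\ref{sec:calc} fills in the table.

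\section{Background}\label{sec:background}

\subsection{Periods of relative classes}

Homology is taken with integer coefficients. For a map $f:X\to Y$, let $H_*(f)$ be the homology of the algebraic mapping cone of singular chains,
\[
C_q(f)=C_{q-1}(X)\oplus C_q(Y),\qquad \partial(z,w)=(\partial z,\ f_*z-\partial w),
\]
and let $H^*(f;R)$ be the cohomology of the dual complex. The maps $w\mapsto(0,w)$ and $(z,w)\mapsto z$ give an exact sequence
\begin{equation}\label{eq:exact}
H_3(Y)\longrightarrow H_3(f)\longrightarrow H_2(X).
\end{equation}
By the universal coefficient theorem, $H^3(f;\R)=\mathrm{Hom}(H_3(f),\R)$, and $H^3(f;\Z)$ maps onto $\mathrm{Hom}(H_3(f),\Z)$. Hence \emph{a real class has an integral lift exactly when its values on $H_3(f)$, its periods, are integers.}

\subsection{Topology of Lie groups}

Let $\mathfrak g$ be the Lie algebra of $G$ and $K$, and let $\mathfrak t$ be the Lie algebra of a maximal torus. Write
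\[
\Lambda=\{\xi\in\mathfrak t\mid \exp_G\xi=e\}
\]
for the integral lattice of $G$, and $Q^\vee\subset\Lambda$ for the lattice spanned by the coroots. The \textsl{basic inner product} $B$ is the invariant inner product on $\mathfrak g$ for which the coroots of long roots have squared length $2$. At level $l$, put
\[
(\cdot,\cdot)=lB,\qquad \eta=\tfrac1{12}(\theta^L,[\theta^L,\theta^L])\in\Omega^3(K),
\]
where $\theta^L,\theta^R$ are the Maurer--Cartan forms. Two classical facts are needed.

\begin{itemize}
\item[L1.] The group $K$ is $2$-connected, $H_3(K)\cong\Z$, and the integral of $\eta$ over a generator is $\pm l$. (See \cite[\S V.7]{BtD} and \cite[\S4.4]{PS}.)
\item[L2.] Sending $\xi\in\Lambda$ to the loop $\gamma_\xi(t)=\exp_G(t\xi)$, $0\leq t\leq1$, induces an isomorphism $\Lambda/Q^\vee\cong\pi_1(G)=H_1(G)$. (See \cite[Theorem V.7.1]{BtD}.)
\end{itemize}

For a $K$-space $X$, write $X_{hK}=(X\times EK)/K$, and regard $X$ as a fibre of $X_{hK}\to BK$.

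\begin{lemma}\label{lemma:borel}
If $X$ is a connected $K$-manifold, then $H_q(X)\to H_q(X_{hK})$ is onto for $q\leq3$.
\end{lemma}

\begin{proof}
By L1, $\pi_q(X_{hK},X)\cong\pi_q(BK)\cong\pi_{q-1}(K)$ is trivial for $1\leq q\leq 3$. The relative Hurewicz theorem gives $H_q(X_{hK},X)=0$ for $q\leq 3$.
\end{proof}

\subsection{Quasi-Hamiltonian $K$-spaces}

Let $K$ act on itself by conjugation, and let $\eta_K(\xi)=\eta+\frac12(\theta^L+\theta^R,\xi)$ be the equivariant extension of $\eta$ in the Cartan model. A quasi-Hamiltonian $K$-space at level $l$ is a $K$-manifold $M$ with an invariant $2$-form $\omega$ and an equivariant map $\phi:M\to K$ such that $d_K\omega+\phi^*\eta_K=0$. (There is also a non-degeneracy axiom, which will not be used.) This equation defines a class
\[
[(\omega,\eta_K)]\in H^3_K(\phi;\R)=H^3(\phi_{hK};\R),\qquad \phi_{hK}:M_{hK}\to K_{hK}.
\]
Its restriction to the fibres is $[(\omega,\eta)]\in H^3(\phi;\R)$. Its period on a smooth relative cycle $(z,w)\in C_3(\phi)\subset C_3(\phi_{hK})$ is therefore
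\begin{equation}\label{eq:period}
\int_z\omega+\int_w\eta .
\end{equation}

\begin{defn}[\cite{K2}]
A pre-quantization of $(M,\omega,\phi)$ is a class in $H^3_K(\phi;\Z)$ whose image in $H^3_K(\phi;\R)$ is $[(\omega,\eta_K)]$.
\end{defn}

On $M=G^{2g}$, with $K$ acting by conjugation, denote the projections to $G$ by $a_1,b_1,\dots,a_g,b_g$. Let $\phi_i:M\to K$ be the commutator of lifts of $a_i$ and $b_i$ to $K$. It does not depend on the lifts, since the kernel of $K\to G$ is central. The quasi-Hamiltonian structure of \cite{AMM} has moment map $\phi=\phi_1\cdots\phi_g$ and $2$-form\footnote{The third term is written as in \cite{AMM,M3}. In \cite{K2} it is misprinted, with $-(ba)^*\theta^R$ in place of $(a^{-1}b^{-1})^*\theta^R=-(ba)^*\theta^L$.}
\begin{equation}\label{eq:omega}
\begin{split}
\omega=\frac12\sum_{i=1}^g\Big[\,&(a_i^*\theta^L,b_i^*\theta^R)+(a_i^*\theta^R,b_i^*\theta^L)\\
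&+\big((a_ib_i)^*\theta^L,(a_i^{-1}b_i^{-1})^*\theta^R\big)
+\big((\phi_1\cdots\phi_{i-1})^*\theta^L,\phi_i^*\theta^R\big)\Big].
\end{split}
\end{equation}

\section{Pre-quantization}\label{sec:preq}

\subsection{Pre-quantization of quasi-Hamiltonian $K$-spaces}

When the identity level set carries all of $H_2(M)$, pre-quantization reduces to ordinary integrals of $\omega$.

\begin{prop}\label{prop:level}
Let $(M,\omega,\phi)$ be a connected quasi-Hamiltonian $K$-space at level $l$. Suppose $H_2(M)$ is generated by a set $S$ of smooth $2$-cycles lying in $\phi^{-1}(e)$. Then $M$ is pre-quantizable if and only if $l\in\Z$ and $\int_z\omega\in\Z$ for all $z\in S$.
\end{prop}

\begin{proof}
A point has no non-zero singular $2$-cycles. So for $z\in S$ the chain $\phi_*z$ is zero, and $(z,0)$ is a relative cycle. Let $w$ be a smooth cycle generating $H_3(K)$. By Lemma~\ref{lemma:borel}, in the exact sequence \eqref{eq:exact}
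\[
H_3(K_{hK})\longrightarrow H_3(\phi_{hK})\longrightarrow H_2(M_{hK}),
\]
the left group is generated by $w$, and the right group by the cycles $z\in S$. The middle group is therefore generated by $(0,w)$ and the cycles $(z,0)$. By \eqref{eq:period} and L1, the periods of $[(\omega,\eta_K)]$ on these generators are $\pm l$ and $\int_z\omega$.
\end{proof}

\subsection{Pre-quantization of the moduli space $M_G(\Sigma_1^g,b)$}

Consider two kinds of smooth $2$-cycles in $G^{2g}$. In both, all coordinates not mentioned equal $e$.
\begin{itemize}
\item[(a)] The $2$-cycles in a single factor $G$.
\item[(b)] The tori $\gamma_\xi\times\gamma_\zeta$ in a product of two different factors, where $\xi,\zeta\in\Lambda$.
\end{itemize}

\begin{lemma}\label{lemma:cycles}
These cycles generate $H_2(G^{2g})$, and each $\phi_i$ equals $e$ on them.
\end{lemma}

\begin{proof}
Since $H_0(G)=\Z$ is free, the K\"unneth theorem has no Tor terms in degrees $\leq2$. Thus $H_2(G^{2g})$ is the sum of one copy of $H_2(G)$ for each factor and one copy of $H_1(G)\otimes H_1(G)$ for each pair of factors. The former are represented by (a), and by L2 the latter are generated by (b).

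On a cycle of kind (a), one of $a_i,b_i$ is $e$ for each $i$. On a cycle of kind (b), all coordinates have lifts in the torus $\exp_K\mathfrak t$. In either case the lifts of $a_i$ and $b_i$ commute.
\end{proof}

\begin{thm}\label{thm:lattice}
For $g\geq1$, the space $G^{2g}$ is pre-quantizable at level $l$ if and only if $l\in\Z$ and $lB(\xi,\zeta)\in\Z$ for all $\xi,\zeta\in\Lambda$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:cycles} and Proposition~\ref{prop:level}, it remains to integrate \eqref{eq:omega} over the cycles (a) and (b). On them $\phi_i=e$, so the fourth term vanishes. Also $a_i^{-1}b_i^{-1}=(a_ib_i)^{-1}$, and inversion pulls $\theta^R$ back to $-\theta^L$. The third term is then $-(\beta,\beta)$ for the $1$-form $\beta=(a_ib_i)^*\theta^L$, and this vanishes because the inner product is symmetric.

The first two terms vanish unless both $a_i$ and $b_i$ vary. This happens only on the tori $(a_i,b_i)=(\gamma_\xi(s),\gamma_\zeta(t))$. There $a_i^*\theta^L=a_i^*\theta^R=\xi\,ds$ and $b_i^*\theta^L=b_i^*\theta^R=\zeta\,dt$, so
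\[
\int\omega=\int_{[0,1]^2} lB(\xi,\zeta)\,ds\wedge dt=lB(\xi,\zeta).\qedhere
\]
\end{proof}

The levels allowed by Theorem~\ref{thm:lattice} are the positive multiples of the least one, which will be denoted $l_0(G)$. Section~\ref{sec:calc} shows that it exists and agrees with Table~\ref{table:main}. The cohomological form of the result also follows.

\begin{cor}\label{cor:order}
If $x$ generates $H^3(K;\Z)\cong\Z$, then $\phi^*x\in H^3(G^{2g};\Z)$ has order $l_0(G)$.
\end{cor}

\begin{proof}
Let $l\in\N$, and choose the sign of $x$ so that $lx$ lifts $[\eta]$. By exactness, $l\phi^*x=0$ if and only if $lx$ comes from $H^3(\phi;\Z)$. The $2$-connected space $K^{2g}$ is a finite cover of $G^{2g}$, so $H^2(G^{2g};\R)=0$, and $H^3(\phi;\R)\to H^3(K;\R)$ is injective. The pre-images of $lx$ in $H^3(\phi;\Z)$ are therefore exactly the integral lifts of $[(\omega,\eta)]$. The proof of Proposition~\ref{prop:level}, with $\phi$ in place of $\phi_{hK}$, shows that this class has the same periods as $[(\omega,\eta_K)]$. So such a lift exists if and only if $l_0(G)$ divides $l$.
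\end{proof}

\section{Computations}\label{sec:calc}

If $\alpha$ is a root and $\xi\in\Lambda$, then $\alpha(\xi)\in\Z$, and $B(\alpha^\vee,\xi)$ is $\alpha(\xi)$ multiplied by $\frac12B(\alpha^\vee,\alpha^\vee)\in\{1,2,3\}$. Hence $B(Q^\vee,\Lambda)\subset\Z$. It follows that \emph{$l_0(G)$ is the least common denominator of the numbers $B(\lambda_i,\lambda_j)$, for any vectors $\lambda_i$ that generate the finite group $\Lambda/Q^\vee$.}

The coordinates below are those of \cite[Plates I--VI]{Bou}. The standard basis is $e_1,e_2,\dots$, the vector $\sigma$ is $(\frac12,\dots,\frac12)$, and $B$ is the dot product unless stated otherwise.

\paragraph{$G=PU(n)$ and $G=SU(n)/\Z_k$.}
A generator is $\lambda=\frac nk\big(e_1-\frac1n\sum e_i\big)$, which exponentiates to $e^{-2\pi i/k}I\in SU(n)$. Since $B(\lambda,\lambda)=(\frac nk)^2-\frac{n/k}{k}$, one has $l_0=\ord_k(\frac nk)$. For $k=n$ this is $n$.

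\paragraph{$G=PSp(n)$.}
The coroots of the long roots are $\pm e_i$, so $B$ is twice the dot product on $\R^n$. A generator is $\sigma$, with $B(\sigma,\sigma)=\frac n2$. Thus $l_0=1$ for even $n$, and $l_0=2$ for odd $n$.

\paragraph{$G=SO(n)$.}
Here $\Lambda=\Z^{\lfloor n/2\rfloor}$, so $l_0=1$.

\paragraph{$G=PO(2n)$.}
Generators are $e_1,\sigma\in\R^n$, with $B(e_1,e_1)=1$, $B(e_1,\sigma)=\frac12$ and $B(\sigma,\sigma)=\frac n4$. Thus $l_0=2$ for even $n$, and $l_0=4$ for odd $n$.

\paragraph{$G=Ss(4n)$.}
A generator is $\sigma$ or $\sigma-e_1$ in $\R^{2n}$, according to the choice of central subgroup. Both have squared length $\frac n2$. Thus $l_0=1$ for even $n$, and $l_0=2$ for odd $n$.

\paragraph{Exceptional Lie groups.}
For $PE_6$, the lattice $\Lambda$ contains the fundamental coweight $\frac23(e_8-e_7-e_6)$, of squared length $\frac43$. For $PE_7$, it contains the fundamental coweight $e_6+\frac12(e_8-e_7)$, of squared length $\frac32$. These squared lengths are not integers, so neither vector lies in $Q^\vee$. They therefore generate $\Lambda/Q^\vee\cong\Z_3$ and $\Z_2$ respectively. Thus $l_0(PE_6)=3$ and $l_0(PE_7)=2$.

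\medskip
This gives Table~\ref{table:main} and completes the proof of the Main Theorem. \qed

\end{document}
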